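\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\e{\varepsilon}
\def\si{\sigma}
\def\om{\omega}
\def\d{\partial}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\G{{\mathcal G}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem*{rema}{{\sc Remark}}
\numberwithin{equation}{section}

\begin{document}
\title[Semiclassical NLS by energy identities]{Semiclassical NLS with
potential and focusing data: a proof by energy identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the limit $\e\to0$ in the defocusing problem
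\begin{equation}\label{eq:pb}
i\e\d_tu^\e+\frac12\e^2\Delta u^\e=V(x)u^\e+\e^{n\si}|u^\e|^{2\si}u^\e,
\qquad u^\e(0,x)=\frac1{\e^{n/2}}\varphi\Big(\frac x\e\Big),
\end{equation}
where $(t,x)\in\R\times\R^n$. For a focusing, mass subcritical
nonlinearity and a ground state profile, the wave stays concentrated
and follows a classical trajectory (Bronski and Jerrard \cite{BJ},
Keraani \cite{Ke}). In \eqref{eq:pb} it spreads out. For the isotropic
harmonic potential, Carles \cite{CaIHP} showed that the nonlinearity
acts only within a time $O(\e)$ of each focus, through the scattering
theory of
\begin{equation}\label{eq:nls}
i\d_t\psi+\frac12\Delta\psi=|\psi|^{2\si}\psi,\qquad\psi(0)=\varphi.
\end{equation}
Carles and Miller \cite{CM} then treated the polynomials of degree at
most two for which the rays leaving the origin never all meet again.
We give a shorter and more elementary proof of their theorem. Their
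hypotheses are the following.

\begin{hyp}\label{hyp:pot}
The potential is
\[
V(x)=\frac12\sum_{j=1}^n\delta_j\om_j^2x_j^2+\sum_{j=1}^nb_jx_j,
\]
with $\om_j>0$, $\delta_j\in\{-1,0,1\}$, $b_j\in\R$ and $\delta_jb_j=0$.
If all the $\delta_j$ equal $1$, then $\om_j/\om_k\notin\Q$ for some
$j,k$.
\end{hyp}

\begin{hyp}\label{hyp:nl}
The datum $\varphi$ lies in
$\Sigma=\{f\in H^1(\R^n)\,;\ |x|f\in L^2(\R^n)\}$. Moreover
$1\le n\le5$, $\si>1/2$, $(n-2)\si<2$, and $\si>1$ if $n=1$. For
$n\le2$, either $\si>\frac{2-n+\sqrt{n^2+12n+4}}{4n}$ or
$\|\varphi\|_\Sigma$ is small enough.
\end{hyp}

Let $U_0(t)=e^{it\Delta/2}$. As in \cite{CM}, the statement involves the
scattering states of \eqref{eq:nls}. Under Assumption~\ref{hyp:nl}, this
equation has a solution $\psi\in C(\R;\Sigma)$, and by \cite{HT,CW}
there are $\psi_\pm\in\Sigma$ with
\begin{equation}\label{eq:scatt}
\lim_{t\to\pm\infty}\|U_0(-t)\psi(t)-\psi_\pm\|_\Sigma=0.
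\end{equation}

\begin{theo}[Carles and Miller \cite{CM}]\label{theo}
Let Assumptions~\ref{hyp:pot} and \ref{hyp:nl} hold.\\
1. For each $\e\in\,]0,1]$, \eqref{eq:pb} has a solution
$u^\e\in C(\R;\Sigma)$. It is the only solution in $C([-T,T];\Sigma)$,
for any $T>0$.\\
2. Set $v^\e(t,x)=\e^{-n/2}\psi(t/\e,x/\e)$. For every $\Lambda>0$,
\begin{equation}\label{eq:asym1}
\lim_{\e\to0}\ \sup_{|t|\le\Lambda\e}\
\sum_{A\in\{1,\,\e\nabla,\,x/\e\}}
\big\|A\big(u^\e(t)-v^\e(t)\big)\big\|_{L^2}=0.
\end{equation}
3. Let $u^\e_\pm\in C(\R;\Sigma)$ solve
\begin{equation}\label{eq:upm}
i\e\d_tu^\e_\pm+\frac12\e^2\Delta u^\e_\pm=V(x)u^\e_\pm,\qquad
u^\e_\pm(0,x)=\frac1{\e^{n/2}}\psi_\pm\Big(\frac x\e\Big).
\end{equation}
For every $T>0$,
\begin{equation}\label{eq:asym2}
\lim_{\Lambda\to\infty}\ \limsup_{\e\to0}\
\sup_{\Lambda\e\le\pm t\le T}\ \sum_{A\in\{1,\,\e\nabla,\,x\}}
\big\|A\big(u^\e(t)-u^\e_\pm(t)\big)\big\|_{L^2}=0.
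\end{equation}
\end{theo}

In \cite{CM}, existence is stated on $[-T,T]$ for $\e\le\e(T)$. Global
existence was obtained later in \cite{Ca11}, and is a by-product here.

The proof in \cite{CM} is perturbative, and we know of no other (see the
survey \cite{CaSurvey}). It combines Strichartz estimates, $2n$
Heisenberg observables with their weighted Sobolev inequalities, higher
regularity and continuous dependence for \eqref{eq:nls}, and two
bootstrap arguments. Our asymptotic analysis needs none of these. From
the nonlinear theory we quote only \eqref{eq:scatt} and the local Cauchy
theory at fixed $\e$.

The idea is to measure, in the energy norm, the distance from $u^\e$ to
a sum of Gaussian solutions of the linear equation. In the derivative of
this relative energy, the nonlinearity appears undifferentiated, and
paired with an explicit Gaussian expression. For $n\ge3$, the decay of
the Gaussians alone makes this term negligible for $|t|\gg\e$. For
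$n\le2$, one virial identity supplies the missing decay. The boundary
layer is handled by compactness.

\begin{rema}
The tools are classical. Relative energies go back to Dafermos
\cite{Da}; see also Brenier \cite{Br}. Testing the nonlinearity against
smooth dispersing waves is the method of Tsutsumi and Yajima \cite{TY},
whose result was raised to $H^1$ by Hilbert space arguments in
\cite{BGTV}. The closest use of energy in the present context is the
linearizability criterion of Carles, Fermanian Kammerer and Gallagher
\cite{CFG}, modelled on G\'erard \cite{Ge}; it assumes $\si>2/n$ and
relies on Strichartz estimates. For Gaussian wave packets, see Hagedorn
\cite{Ha}. In dimension two we use the interaction Morawetz identity in
the form due to Planchon and Vega \cite{PV} (see also \cite{CGT}). In
dimension one we use the pseudo-conformal law of Ginibre and Velo
\cite{GV}, adapted to potentials in \cite{CaRep,CN}.
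\end{rema}

We work in the variables of the boundary layer. The function
$\psi^\e(s,y)=\e^{n/2}u^\e(\e s,\e y)$ solves
\begin{equation}\label{eq:resc}
i\d_s\psi^\e=H^\e\psi^\e+F(\psi^\e),\qquad\psi^\e(0)=\varphi,
\end{equation}
where $H^\e=-\frac12\Delta+V^\e$, $V^\e(y)=V(\e y)$ and
$F(z)=|z|^{2\si}z$. The value $\e=0$ gives \eqref{eq:nls}. Put
$U^\e(s)=e^{-isH^\e}$, $r=2\si+2$, and
\[
N(f)=\frac{\|f\|_{L^r}^r}{\si+1},\qquad
\|f\|_{\Sigma_\e}^2=\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2+\|\e yf\|_{L^2}^2.
\]
We give $\Sigma$ the Hilbert norm of $\Sigma_1$. The $L^2$ product
$\langle\cdot,\cdot\rangle$ is linear in its first argument, and is
extended to $\Sigma^*\times\Sigma$. Fix $\kappa$ with
$V(x)+\kappa(1+|x|^2)\ge\frac12(1+|x|^2)$, and set
\begin{equation}\label{eq:K}
K^\e=H^\e+\kappa(1+\e^2|y|^2),\quad\text{so that}\quad
\frac12\|f\|_{\Sigma_\e}^2\le\langle K^\e f,f\rangle
\le C\|f\|_{\Sigma_\e}^2.
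\end{equation}
The symmetry $\psi^\e(s)\mapsto\overline{\psi^\e(-s)}$ lets us consider
only $s\ge0$. In these variables, \eqref{eq:asym1} says that
$\psi^\e\to\psi$ in $C([0,\Lambda];\Sigma)$, and \eqref{eq:asym2} is a
statement on $\|\psi^\e(s)-U^\e(s)\psi_+\|_{\Sigma_\e}$ for
$\Lambda\le s\le T/\e$.

From now on, the standing hypotheses are Assumption~\ref{hyp:pot},
$\varphi\in\Sigma$, and
\begin{equation}\label{eq:range}
n\si>1,\qquad(n-2)\si<2,
\end{equation}
which follows from Assumption~\ref{hyp:nl}. We fix $T\ge1$. Constants
may depend on $T$, $V$, $\si$ and $\varphi$, but not on $\e\in\,]0,1]$.

Section~\ref{sec:lin} describes the Gaussian solutions.
Section~\ref{sec:ex} contains the relative energy inequality and the
first point of Theorem~\ref{theo}. The second and third points are
proved in Sections~\ref{sec:in} and \ref{sec:out}.
Section~\ref{sec:gen} records what the proof gives without
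Assumption~\ref{hyp:nl}.

\section{The linear equation}\label{sec:lin}

Let $\G$ be the linear span of the functions
$\gamma_a(y)=e^{-|y-a|^2/2}$, $a\in\R^n$. It is dense in $\Sigma$, hence
in $H^1$. Indeed, if $\mu\in\Sigma^*$ vanishes on $\G$, then
$\mu*\gamma_0=0$, and $\mu=0$ because $\widehat\gamma_0$ has no zero.

Define $\alpha_j$, $Y$ and $\Xi$ by
\begin{align*}
&\ddot\alpha_j+\e^2\delta_j\om_j^2\alpha_j=0,
&&\alpha_j(0)=1,\quad\dot\alpha_j(0)=i,\\
&\dot Y=\Xi,\quad\dot\Xi=-\nabla V^\e(Y),&&Y(0)=a,\quad\Xi(0)=0,
\end{align*}
and let $\Theta(s)=\int_0^s\big(\frac12|\Xi|^2-V^\e(Y)\big)$. The
Wronskian $\IM(\dot\alpha_j\bar\alpha_j)$ equals $1$, so
$\Gamma_j=\dot\alpha_j/\alpha_j$ is well defined and
$\IM\Gamma_j=|\alpha_j|^{-2}$. Substitution in the equation shows that
\begin{equation}\label{eq:gauss}
U^\e(s)\gamma_a=e^{i\Theta+i\Xi\cdot(y-Y)}\prod_{j=1}^n
\alpha_j^{-1/2}e^{i\Gamma_j(y_j-Y_j)^2/2},
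\end{equation}
with square roots continuous in $s$. This includes $\e=0$, where
$\alpha_j=1+is$. Since the parameters are continuous in $\e$, we have
for $f\in\G$
\begin{equation}\label{eq:lim}
\lim_{\e\to0}\|U^\e(s)f-U_0(s)f\|_\Sigma=0\ \ \text{for each }s,
\qquad\lim_{s\to\infty}\|U_0(s)f\|_{L^r}=0.
\end{equation}

\begin{lem}\label{lem:lin}
Let $1\le p<\infty$ and $2<q\le\infty$ satisfy
\begin{equation}\label{eq:pq}
\beta:=p\Big(\frac12-\frac1q\Big)>\frac1n.
\end{equation}
For each $f\in\G$ there is $C_f$ such that, whenever $1\le\Lambda\le T/\e$,
\[
\int_\Lambda^{T/\e}\|K^\e U^\e(s)f\|_{L^q}^p\,ds
\le C_f\Lambda^{1/n-\beta}.
\]
\end{lem}

\begin{proof}
It suffices to take $f=\gamma_a$. Let $0\le s\le T/\e$. We have
$\alpha_j(s)=h_j(\e s)+ig_j(\e s)/\e$, where
\[
g_j(t)=\frac{\sin\om_jt}{\om_j},\quad t,\quad\frac{\sinh\om_jt}{\om_j}
\qquad\text{for }\delta_j=1,\ 0,\ -1\text{ respectively},
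\]
and $h_j=g_j'$. Hence $\e\alpha_j$ and $\dot\alpha_j$ are bounded, and
the Wronskian gives $|\alpha_j|\ge c>0$. The pair $(\e Y,\Xi)$ is
bounded too: as a function of $t=\e s$, it is the trajectory of
$\frac12|\xi|^2+V(x)$ issued from $(\e a,0)$.

Put $\eta_j=(y_j-Y_j)/|\alpha_j|$ and $L=\prod_j|\alpha_j|$. The above
bounds give $|\Gamma_j|\le C$ and
$|\e y_j|+|\Xi_j+\Gamma_j(y_j-Y_j)|\le C(1+|\eta|)$. So by
\eqref{eq:gauss},
\[
|K^\e U^\e(s)\gamma_a|\le CL^{-1/2}(1+|\eta|^2)e^{-|\eta|^2/2},
\qquad\|K^\e U^\e(s)\gamma_a\|_{L^q}^p\le CL^{-\beta}.
\]

It remains to bound $L$ from below. Let $Z$ be the finite set of zeros
of $g_1\cdots g_n$ in $[0,T]$. The zeros of each $g_j$ are simple, and
by Assumption~\ref{hyp:pot} the only one common to all the $g_j$ is $0$.
Thus, on $[0,T]$,
\[
\min_j|g_j(t)|\ge c\dist(t,Z),\qquad\max_j|g_j(t)|\ge ct.
\]
The first inequality gives $L\ge c\dist(s,Z/\e)^n$. The second, together
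with $|\alpha_j|\ge c$, gives $L\ge cs$. Since $n\beta>1$,
\[
\int_\Lambda^{T/\e}L^{-\beta}\,ds\le C\,\#Z\int_\R
\max(\Lambda,|\tau|^n)^{-\beta}\,d\tau=C'\Lambda^{1/n-\beta}.\qedhere
\]
\end{proof}

\section{Existence results and relative energy}\label{sec:ex}

We quote the local theory from \cite[\S2.2]{Ca11}; see also \cite{Caz}.
For fixed $\e\in[0,1]$, \eqref{eq:resc} has a solution
$\psi^\e\in C([0,S[\,;\Sigma)$, whose $\Sigma$ norm is unbounded if
$S<\infty$. Its $L^2$ norm and its energy
$E^\e=\langle H^\e\psi^\e,\psi^\e\rangle+N(\psi^\e)$ are constant, and
\begin{equation}\label{eq:var}
\frac d{ds}\|y\psi^\e\|_{L^2}^2
=2\IM\int\overline{\psi^\e}\,y\cdot\nabla\psi^\e\,dy.
\end{equation}
The same holds for the linear equation.

Uniqueness holds among all solutions bounded in $\Sigma$. Indeed, for
small $s$, Duhamel's formula and the dispersive estimate
$\|U^\e(s)\|_{L^1\to L^\infty}\le C_\e s^{-n/2}$ of \cite{Fu} bound the
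difference $z$ of two such solutions by
\[
\|z(s)\|_{L^r}\le C_\e\int_0^s(s-\tau)^{-n\si/r}\|z(\tau)\|_{L^r}\,d\tau,
\]
and $n\si/r<1$.

\begin{lem}[Relative energy]\label{lem:rel}
Let $f\in\G$, $w=U^\e(\cdot)f$, $z=\psi^\e-w$, and
\[
D=\langle K^\e z,z\rangle+N(\psi^\e).
\]
Then, on $[0,S[$,
\begin{equation}\label{eq:rel}
\dot D\le2\kappa\e D+2\big|\langle F(\psi^\e),K^\e w\rangle\big|.
\end{equation}
\end{lem}

\begin{proof}
The operator $B=i[H^\e,K^\e]=-i\kappa\e^2(n+2y\cdot\nabla)$ is
symmetric, and for $v\in\Sigma$,
\[
\langle Bv,v\rangle=2\kappa\e^2\IM\int\bar v\,y\cdot\nabla v\,dy
\le\kappa\e\|v\|_{\Sigma_\e}^2\le2\kappa\e\langle K^\e v,v\rangle.
\]
Expand
\[
D=\big(\langle K^\e\psi^\e,\psi^\e\rangle+N(\psi^\e)\big)
+\langle K^\e w,w\rangle-2\RE\langle\psi^\e,K^\e w\rangle.
\]
By the conservation laws and \eqref{eq:var}, the first two terms have
derivatives $\langle B\psi^\e,\psi^\e\rangle$ and $\langle Bw,w\rangle$.
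Since $\psi^\e$ is $C^1$ with values in $\Sigma^*$, and $w$ is smooth
with values in the Schwartz space,
\[
\frac d{ds}\langle\psi^\e,K^\e w\rangle
=\langle\psi^\e,Bw\rangle-i\langle F(\psi^\e),K^\e w\rangle.
\]
Therefore
$\dot D=\langle Bz,z\rangle-2\IM\langle F(\psi^\e),K^\e w\rangle$.
\end{proof}

\begin{cor}\label{cor:bound}
The solution $\psi^\e$ is global. For $0\le s\le T/\e$ and $f\in\Sigma$,
\[
\|\psi^\e(s)\|_{\Sigma_\e}\le C,\qquad\|y\psi^\e(s)\|_{L^2}\le C(1+s),
\qquad\|U^\e(s)f\|_{\Sigma_\e}\le C\|f\|_{\Sigma_\e}.
\]
\end{cor}

\begin{proof}
With $w=0$, \eqref{eq:rel} gives $D(s)\le e^{2\kappa\e s}D(0)$. This
yields $S=\infty$ and the first bound. The second then follows from
\eqref{eq:var}. For the third, apply Gronwall's lemma to
$\frac d{ds}\langle K^\e w,w\rangle=\langle Bw,w\rangle$, and use the
density of $\G$.
\end{proof}

This proves the first point of Theorem~\ref{theo}.

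\section{Inside the boundary layer}\label{sec:in}

\begin{prop}\label{prop:in}
For every $\Lambda>0$, $\psi^\e\to\psi$ in $C([0,\Lambda];\Sigma)$ as
$\e\to0$.
\end{prop}

\begin{proof}
On $[0,\Lambda]$, $\psi^\e$ is bounded in $\Sigma$ by
Corollary~\ref{cor:bound} (take $T\ge\Lambda$). By the equation,
$\d_s\psi^\e$ is bounded in $\Sigma^*$. Hence
$\|\psi^\e(s)-\psi^\e(s')\|_{L^2}^2\le C_\Lambda|s-s'|$. As $\Sigma$
embeds compactly in $L^2$, Ascoli's theorem shows that $(\psi^\e)$ is
relatively compact in $C([0,\Lambda];L^2)$, and then in
$C([0,\Lambda];L^r)$ by the Gagliardo--Nirenberg inequality. Since
$V^\e\to0$ locally uniformly, any limit as $\e\to0$ solves
\eqref{eq:nls}, and it is bounded in $\Sigma$. By uniqueness,
\[
\psi^\e\to\psi\quad\text{in }C([0,\Lambda];L^2\cap L^r).
\]

The term $\int V^\e|\psi^\e|^2$ is $O(\e)$ on $[0,\Lambda]$.
Conservation of energy for $\psi^\e$ and for $\psi$ therefore gives
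$\|\nabla\psi^\e(s)\|_{L^2}\to\|\nabla\psi(s)\|_{L^2}$, uniformly in $s$.
Consequently, whenever $s_\e\to s$ in $[0,\Lambda]$,
\[
\psi^\e(s_\e)\to\psi(s)\quad\text{weakly in }\Sigma
\text{ and strongly in }H^1.
\]
In particular, the right-hand side of \eqref{eq:var} converges, for each
$s$ and boundedly, to the same expression for $\psi$. Integrating, we
get $\|y\psi^\e(s)\|_{L^2}\to\|y\psi(s)\|_{L^2}$ uniformly. So
$\psi^\e(s_\e)\to\psi(s)$ strongly in $\Sigma$ whenever $s_\e\to s$,
which is the claim.
\end{proof}

This proves the second point of Theorem~\ref{theo}.

\section{Beyond the boundary layer}\label{sec:out}

\subsection{A bound for the nonlinear term}
In view of Lemmas~\ref{lem:lin} and \ref{lem:rel}, we need the following
estimate. No smallness is required in it.

\begin{prop}\label{prop:F}
There is a pair $(p,q)$ as in Lemma~\ref{lem:lin} such that
\[
\|F(\psi^\e)\|_{L^{p'}(0,T/\e;L^{q'})}\le C.
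\]
\end{prop}

\begin{proof}[Proof for $n\ge3$]
If $\si\ge1/2$, take $(p,q)=(1,\infty)$. Then $\beta=1/2>1/n$, and
$\|F(\psi^\e)\|_{L^1}=\|\psi^\e\|_{L^{2\si+1}}^{2\si+1}$ is bounded by
Corollary~\ref{cor:bound} and the Sobolev embedding. If $\si<1/2$ (a
case needed only in Section~\ref{sec:gen}), take $p=1$ and
$q=2/(1-2\si)$. Then $\beta=\si>1/n$, and
$\|F(\psi^\e)\|_{L^{q'}}=\|\varphi\|_{L^2}^{2\si+1}$.
\end{proof}

For $n\le2$, we use the local conservation of mass and momentum. Write
$\phi=\psi^\e$, and define four functions of $(s,y_1)$,
\[
\rho=\int|\phi|^2,\quad J=\int\IM(\bar\phi\,\d_1\phi),\quad
e=\int|\d_1\phi|^2,\quad P=\frac\si{\si+1}\int|\phi|^r.
\]
The integrals are in $y_2$ if $n=2$, and are omitted if $n=1$. These
functions are continuous in $s$ with values in $L^1(\R)$, and
$J^2\le\rho e$.

\begin{lem}\label{lem:hydro}
For $n\le2$, in the sense of distributions,
\begin{equation}\label{eq:hydro}
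\d_s\rho+\d_1J=0,\qquad
\d_sJ+\d_1\Big(e+P-\frac14\d_1^2\rho\Big)=G:=-\rho\,\d_1V^\e.
\end{equation}
\end{lem}

\begin{proof}
A smooth solution of $i\d_s\phi+\frac12\Delta\phi=Q$ satisfies
\begin{gather*}
\d_s|\phi|^2+\DIV\IM(\bar\phi\nabla\phi)=2\IM(\bar\phi Q),\\
\begin{aligned}
\d_s\IM(\bar\phi\,\d_1\phi)
+\DIV\Big(\RE(\d_1\bar\phi\,\nabla\phi)&-\frac14\nabla\d_1|\phi|^2\Big)\\
&=2\RE(\bar Q\,\d_1\phi)-\d_1\RE(\bar\phi Q).
\end{aligned}
\end{gather*}
In our case $\phi$ is continuous in $H^1$ and, because $n\le2$,
$Q=V^\e\phi+F(\phi)$ is continuous in $L^2_{\rm loc}$. So both
identities follow by mollification. Their right-hand sides equal $0$ and
$-|\phi|^2\d_1V^\e-\frac\si{\si+1}\d_1|\phi|^r$. If $n=2$, integrate in
$y_2$, noting that $\d_1V^\e$ depends only on $y_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F} for $n=2$]
By Corollary~\ref{cor:bound}, $\|J\|_{L^1}\le C$ and
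$\|G\|_{L^1}\le C\e$ on $[0,T/\e]$. Convolve $\rho,J,e,P,G$ in $y_1$
with a nonnegative mollifier, keeping the same names. This preserves
these bounds, the equations \eqref{eq:hydro}, and (by Cauchy--Schwarz)
the inequality $J^2\le\rho e$. The primitive
$R=\int_{-\infty}^{y_1}\rho$ satisfies $0\le R\le\|\varphi\|_{L^2}^2$
and $\d_sR=-J$. Thus
\[
\frac d{ds}\int RJ
=\int\Big(\rho e-J^2+\rho P+\frac14(\d_1\rho)^2+RG\Big)
\ge\frac14\|\d_1\rho\|_{L^2}^2-C\e.
\]
Since $\int RJ$ is bounded, we obtain
$\int_0^{T/\e}\|\d_1\rho\|_{L^2}^2\,ds\le C$. Now
$\|\rho\|_{L^\infty}^{3/2}\le
\frac32\|\rho\|_{L^1}^{1/2}\|\d_1\rho\|_{L^2}$, so
\[
\int_0^{T/\e}\|\rho\|_{L^\infty}^3\,ds\le C.
\]
By Fatou's lemma, this holds for the unmollified $\rho$ as well. Next,
\[
\|\phi\|_{L^4}^4\le\int\rho\,\sup_{y_2}|\phi|^2\,dy_1
\le2\|\rho\|_{L^\infty}\|\phi\|_{L^2}\|\d_2\phi\|_{L^2},
\]
so $\phi$ is bounded in $L^{12}(0,T/\e;L^4)$. It is also bounded in
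$L^\infty(0,T/\e;L^m)$ for $2\le m<\infty$. As $2\si+1>2$, interpolation
gives
\[
\|F(\phi)\|_{L^1}=\|\phi\|_{L^{2\si+1}}^{2\si+1}\le C\|\phi\|_{L^4}^\theta
\]
for some $\theta\in\,]0,1]$. Take $q=\infty$ and $p'=12/\theta$. Then
$1<p<\infty$ and $\beta=p/2>1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F} for $n=1$]
Here $\si>1$, and $\delta_1\ne1$ by Assumption~\ref{hyp:pot}. For $s>0$,
let
\[
v=\frac ys-\frac{\e b_1s}2\ \ \text{if }\delta_1=0,\qquad
v=\e\om_1\coth(\e\om_1s)\,y\ \ \text{if }\delta_1=-1.
\]
In both cases $v$ is affine in $y$, $\d_yv\ge1/s$, and
$\d_sv+v\d_yv=-\d_yV^\e$. Set
\[
\mathcal E=\frac12\|\d_y\phi-iv\phi\|_{L^2}^2+N(\phi)
=E^\e+\int\Big(\frac{v^2}2-V^\e\Big)\rho-\int vJ.
\]
Test the two equations \eqref{eq:hydro} against $v^2/2-V^\e$ and $v$. A
cutoff justifies this, since $\phi$ is continuous in $\Sigma$. We find
\begin{align*}
\dot{\mathcal E}&=\int\Big(v(\d_sv+\d_yV^\e)\rho
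+(v\d_yv-\d_sv-\d_yV^\e)J-\d_yv\,(e+P)\Big)\\
&=-\d_yv\,\Big(\|\d_y\phi-iv\phi\|_{L^2}^2+\si N(\phi)\Big)
\le-\frac{\min(2,\si)}s\,\mathcal E.
\end{align*}
Corollary~\ref{cor:bound} gives $\mathcal E(1)\le C$, and
$N(\phi)\le C$ on $[0,1]$. Hence $N(\phi(s))\le C(1+s)^{-\min(2,\si)}$,
which is integrable. Since $\|F(\phi)\|_{L^{r'}}^{r'}=(\si+1)N(\phi)$,
we may take $p=q=r$, for which $\beta=\si>1$.
\end{proof}

\subsection{The linear r\'egime}

\begin{prop}\label{prop:out}
Suppose that $\psi_+\in H^1$ and
$\|\psi(s)-U_0(s)\psi_+\|_{H^1}\to0$ as $s\to+\infty$. Let
$f^\e\in\Sigma$ satisfy $f^\e\to\psi_+$ in $H^1$ and $\e yf^\e\to0$ in
$L^2$. Then
\[
\ell:=\lim_{\Lambda\to\infty}\ \limsup_{\e\to0}\
\sup_{\Lambda\le s\le T/\e}\|\psi^\e(s)-U^\e(s)f^\e\|_{\Sigma_\e}=0.
\]
\end{prop}

\begin{proof}
Fix $f\in\G$, put $d=\|\psi_+-f\|_{H^1}$, and let $D$ be the relative
energy associated with $f$. Below, $C$ depends neither on $f$ nor on
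$\Lambda$. Integrate \eqref{eq:rel}, and use H\"older's inequality with
Proposition~\ref{prop:F} and Lemma~\ref{lem:lin}. For
$1\le\Lambda\le s\le T/\e$, this gives
\begin{equation}\label{eq:final}
\frac12\|\psi^\e(s)-U^\e(s)f\|_{\Sigma_\e}^2\le D(s)
\le e^{2\kappa T}D(\Lambda)+C_f\Lambda^{(1/n-\beta)/p}.
\end{equation}
Let $d_\Lambda=\|\psi(\Lambda)-U_0(\Lambda)f\|_{H^1}$. By
Proposition~\ref{prop:in}, the first limit in \eqref{eq:lim}, and the
Sobolev embedding,
\[
\limsup_{\e\to0}D(\Lambda)\le Cd_\Lambda^2+N(\psi(\Lambda))
\le C\big(d_\Lambda^2+d_\Lambda^r+\|U_0(\Lambda)f\|_{L^r}^r\big).
\]
As $\Lambda\to\infty$, $d_\Lambda$ tends to $d$, while
$\|U_0(\Lambda)f\|_{L^r}$ and the last term of \eqref{eq:final} tend to
$0$. Finally, Corollary~\ref{cor:bound} gives
\[
\limsup_{\e\to0}\ \sup_{0\le s\le T/\e}\|U^\e(s)(f-f^\e)\|_{\Sigma_\e}\le Cd.
\]
Therefore $\ell\le C(d+d^{r/2})$. Since $\G$ is dense in $H^1$, $d$ can
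be made arbitrarily small.
\end{proof}

Under Assumption~\ref{hyp:nl}, \eqref{eq:scatt} allows us to apply
Proposition~\ref{prop:out} with $f^\e=\psi_+\in\Sigma$. The conclusion
is \eqref{eq:asym2}, and Theorem~\ref{theo} is proved.

\section{General short range powers}\label{sec:gen}

Assumption~\ref{hyp:nl} was used only through \eqref{eq:range} and
\eqref{eq:scatt}, and Proposition~\ref{prop:out} requires only
scattering in $H^1$. This weaker property is known in the whole range
\eqref{eq:range}: for every $\varphi\in\Sigma$ there are
$\psi_\pm\in H^1$ such that
\[
\lim_{t\to\pm\infty}\|\psi(t)-U_0(t)\psi_\pm\|_{H^1}=0.
\]
See \cite[Theorem~1.1]{BGTV} for $\si<2/n$, and \cite[Chapter~7]{Caz}
for $\si\ge2/n$. These states are not known to lie in $\Sigma$ in
general, so we truncate them.

\begin{theo}
Let $n\ge1$ and $\varphi\in\Sigma$, and let Assumption~\ref{hyp:pot} and
\eqref{eq:range} hold. Fix $\chi\in C_0^\infty(\R^n)$ with $\chi(0)=1$.
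Then all the conclusions of Theorem~\ref{theo} hold, with the data in
\eqref{eq:upm} replaced by $\e^{-n/2}\chi(x)\psi_\pm(x/\e)$. If
$\psi_\pm\in\Sigma$, they also hold without the factor $\chi$.
\end{theo}

\begin{proof}
The first two points were proved under these hypotheses. For the third,
apply Proposition~\ref{prop:out} with $f^\e(y)=\chi(\e y)\psi_+(y)$,
which satisfies its conditions by dominated convergence. If
$\psi_+\in\Sigma$, one may take $f^\e=\psi_+$ instead.
\end{proof}

\end{document}
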